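\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmq}{Remark}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}

\title{\textbf{Densities in prime number races beyond linear independence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, with no hypothesis, that every ordering in a Chebotarev race over a global function field has a natural density, attained with a power-saving error term. This holds for primes of degree equal to $n$ and for primes of degree at most $n$. In the first case, an ordering that occurs infinitely often has positive density, and the ties are eventually periodic. Over number fields, under the Riemann Hypothesis, we show that the logarithmic densities exist if a positive proportion of the ordinates of the zeros satisfy few relations $\gamma_1+\gamma_2=\gamma_3+\gamma_4$. For primes weighted by $N\mathfrak p^{-\alpha}$, no assumption on linear relations is needed for all but countably many $\alpha<1/2$.
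\end{abstract}

\section{Introduction}

\subsection{Context}

Let $L/K$ be a finite Galois extension of global fields with group $G$, and let $C_1,\dots,C_D$ be distinct conjugacy classes of $G$. The race between these classes compares the numbers of unramified primes of $K$ with Frobenius class $C_j$, each divided by $\#C_j$. An ordering of the contestants is described by the signs of the sums $\sum_P t(\Frob_P)$, for class functions such as
\begin{equation}\label{race}
t_j=\frac{\mathbf 1_{C_j}}{\#C_j}-\frac{\mathbf 1_{C_{j+1}}}{\#C_{j+1}}.
\end{equation}
Following Martin and Ng \cite{MN}, we call the race \emph{weakly inclusive} if every ordering has a density, and \emph{inclusive} if all these densities are positive. The density is logarithmic over number fields, and is the natural density of a set of degrees over function fields.

In the method of Rubinstein and Sarnak \cite{RS}, the explicit formula and the Kronecker-Weyl theorem attach a random variable to each $t_j$. The densities exist when these variables have no atom at $0$. In \cite{RS}, and in the function field analogues \cite{Cha,ChaIm}, atoms are excluded by assuming that the zeros are linearly independent over $\Q$.

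Over number fields, this assumption was weakened by Martin and Ng \cite{MN}, by Devin \cite{Dev1,Dev2} and by Bailleul \cite[Theorem 1.7]{Bai}. Besides the Riemann Hypothesis, the weakest form requires that the set $\Theta$ of positive ordinates satisfy
\begin{equation}\label{split}
\Span_\Q\Theta=\Span_\Q\Theta_0\oplus\Span_\Q(\Theta\setminus\Theta_0)
\end{equation}
for a finite set $\Theta_0$ that contributes to the explicit formula of each $t_j$. This is a condition on relations of every length and every height. It fails if all the ordinates are rational, which has not been ruled out even for the Riemann zeta function \cite[\#1]{HKMN}. The Riemann Hypothesis alone gives a limiting distribution \cite{RS,KR}. It also suffices for biased races weighted by $p^{-1/2}$, where the bias dominates the oscillation \cite{She,Hay1}.

Over function fields, Devin \cite{Dev2} proves weak inclusiveness when there are enough zeros whose arguments are not in $\pi\Q$. Bailleul \cite[Theorem 3.13]{Bai} proves it for geometric extensions when the main terms of two contestants never coincide on a whole residue class of degrees. When they do coincide, he obtains bounds for the upper and lower densities. Such coincidences occur. Bailleul, Devin, Keliher and Li \cite{BDKL} study them for quadratic characters of $\F_q[T]$, and prove in that case the existence of the densities attached to their exceptional biases. Bates, Jesubalan, Lee, Lu and Shim \cite{BJLLS} construct races that are exactly tied along arithmetic progressions of degrees.

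\subsection{Organization of the paper and statements of results}

Over function fields we remove all hypotheses. For a class function $t$ on $G$, put
\[
\pi(n;t)=\sum_{\substack{P\text{ unramified}\\ \deg P=n}}t(\Frob_P),\qquad \Pi(n;t)=\sum_{m\le n}\pi(m;t).
\]

\begin{thm}\label{FF}
Let $L/K$ be a finite Galois extension of global function fields, not necessarily geometric, and let $t_1,\dots,t_J:G\to\Q$ be class functions. There exist integers $Q\ge1$ and $r\ge0$, a point $z\in\T^r$ with multiplicatively independent algebraic coordinates, and Laurent polynomials $f_{j,a}$, real on $\T^r$, such that
\begin{equation}\label{sign}
\sgn\pi(a+Qk;t_j)=\sgn f_{j,a}(z^k)\qquad(1\le j\le J,\ 1\le a\le Q)
\end{equation}
for all large $k$. For $\varepsilon\in\{-1,0,1\}^J$, let $\mathcal P_\varepsilon$ be the set of $n$ with $\sgn\pi(n;t_j)=\varepsilon_j$ for all $j$.
\begin{itemize}
\item[i)] There is $\eta>0$ such that $\#(\mathcal P_\varepsilon\cap[1,X])=\delta_\varepsilon X+O(X^{1-\eta})$, where, for $Z$ uniform on $\T^r$,
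\[
\delta_\varepsilon=\frac1Q\sum_{a=1}^Q\P\big(\sgn f_{j,a}(Z)=\varepsilon_j\text{ for all }j\big).
\]
\item[ii)] One has $\delta_\varepsilon>0$ if and only if $\mathcal P_\varepsilon$ is infinite.
\item[iii)] Each set $\{n\mid\pi(n;t_j)=0\}$ differs by a finite set from a union of residue classes modulo $Q$.
\end{itemize}
\end{thm}

Thus every such race is weakly inclusive, and it is inclusive exactly when every ordering occurs infinitely often. Part iii) is a Skolem-Mahler-Lech theorem for ties: apart from finitely many, they always come in arithmetic progressions, as in the examples of \cite{BJLLS}.

\begin{thm}\label{Cum}
In the same setting, there is $\eta>0$ such that, for every $\varepsilon\in\{-1,0,1\}^J$ and some constant $\delta'_\varepsilon$,
\[
\#\{n\le X\mid\sgn\Pi(n;t_j)=\varepsilon_j\text{ for all }j\}=\delta'_\varepsilon X+O(X^{1-\eta}).
\]
If $\pi(n;t_j)\ne0$ for infinitely many $n$, then $\Pi(n;t_j)=0$ for only $O(X^{1-\eta})$ integers $n\le X$.
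\end{thm}

Now let $L/K$ be an extension of number fields. For a real class function $t$, put
\[
\pi_\alpha(x;t)=\sum_{\substack{\mathfrak p\text{ unramified}\\ N\mathfrak p\le x}}\frac{t(\Frob_{\mathfrak p})}{N\mathfrak p^{\alpha}},\qquad
a_\gamma(t)=\sum_\chi\langle t,\chi\rangle\ord_{s=\frac12+i\gamma}L(s,\chi),
\]
where $\chi$ runs over the irreducible characters of $G$. Let $\Theta(t)=\{\gamma>0\mid a_\gamma(t)\ne0\}$. We consider two conditions on a set $\Theta$ of positive real numbers.

\begin{itemize}
\item[(S)] Along some sequence $T\to+\infty$, there are sets $\Sigma_T\subset\Theta\cap(0,T]$ with $\#\Sigma_T\gg T\log T$ in which the equation $\gamma_1+\gamma_2=\gamma_3+\gamma_4$ has $o((\#\Sigma_T)^2)$ solutions with $\{\gamma_1,\gamma_2\}\ne\{\gamma_3,\gamma_4\}$.
\item[(V)] Some $\gamma_0\in\Theta$ is not a finite sum $\sum r_i\gamma_i$ with $\gamma_i\in\Theta\setminus\{\gamma_0\}$, $r_i\in\Q$ and $\sum|r_i|\le1$.
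\end{itemize}

\begin{thm}\label{NF}
Assume the Riemann Hypothesis for $\zeta_L$. Let $t_1,\dots,t_J$ be real class functions of mean zero with $\Theta(t_j)\neq\emptyset$. Call $\alpha<1/2$ \emph{regular} if, for every $\varepsilon\in\{-1,0,1\}^J$, the set
\[
\{x\ge2\mid\sgn\pi_\alpha(x;t_j)=\varepsilon_j\text{ for all }j\}
\]
has a logarithmic density, and this density is zero whenever some $\varepsilon_j$ is $0$.
\begin{itemize}
\item[i)] All but countably many $\alpha<1/2$ are regular.
\item[ii)] If each $\Theta(t_j)$ satisfies \textup{(S)} or \textup{(V)}, then every $\alpha<1/2$ is regular. In particular, the usual race $\alpha=0$ has logarithmic densities.
\end{itemize}
\end{thm}

\begin{rmq}\leavevmode
\begin{itemize}
\item[i)] Part ii) contains \cite[Theorem 1.7]{Bai}. Indeed, suppose that \eqref{split} holds and that $\Theta_0$ meets $\Theta(t)$. In the $\Q$-vector space $\Span_\Q\Theta_0$, the convex hull of the finite set $\pm(\Theta_0\cap\Theta(t))$ has a vertex $\gamma_0>0$. Projecting a relation onto $\Span_\Q\Theta_0$ shows that $\Theta(t)$ satisfies (V) with this $\gamma_0$.
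\item[ii)] Condition (S) involves a single four-term equation, and says nothing about the ordinates outside $\Sigma_T$. It holds if, for an unbounded set of $T$, some $\gg T\log T$ elements of $\Theta\cap(0,T]$ are linearly independent \emph{among themselves}, or merely form a Sidon set. It can hold for a set of rational numbers.
\item[iii)] The condition $\Theta(t)\ne\emptyset$ is automatic if $K=\Q$ and $t\neq0$ (see the end of Section \ref{SNF}). For races whose main terms vanish, see \cite{Hay2}.
\item[iv)] One would like to show that $\alpha=0$ is regular under the Riemann Hypothesis alone. We do not prove this: we cannot exclude that $0$ lies in the countable set of part i).
\end{itemize}
\end{rmq}

Section \ref{Gen} contains the general results on signs and atoms, first in the discrete case and then for infinitely many frequencies. Section \ref{App} applies them to the three kinds of races. An appendix proves a bound for the multiplicities of zeros.

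\medskip
\noindent\textbf{Notations.} We write $\T$ for the unit circle, and $\T^0$ is a point. For $z\in\T^r$, $k\in\Z$ and $h\in\Z^r$, we put $z^k=(z_1^k,\dots,z_r^k)$ and $z^h=z_1^{h_1}\cdots z_r^{h_r}$. Vectors carry the maximum norm. For class functions, $\langle t,\chi\rangle=\frac1{\#G}\sum_g t(g)\overline{\chi(g)}$ and $t^{(d)}(g)=t(g^d)$. Finally, $\|F\|_{B^1}=\limsup_{Y\to+\infty}\frac1Y\int_0^Y|F(y)|\,dy$. Implied constants may depend on all fixed data.

\section{Kronecker-Weyl theorems and ties}\label{Gen}

\subsection{The discrete case}

We start with a standard quantitative form of \cite[Lemma 2.5]{Bai}. In this section $Z$ is uniform on $\T^r$.

\begin{lem}\label{Small}
For every non-zero Laurent polynomial $f$ in $r$ variables, there is $c>0$ such that $\P(|f(Z)|\le\tau)\ll\tau^c$ for $\tau>0$. In particular $\P(f(Z)=0)=0$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. After multiplication by a monomial, $f$ is a polynomial of degree $e$ in the last variable, with leading coefficient $g\ne0$. If $e=0$, the induction hypothesis applies to $f$. Otherwise, $|f(Z)|\le\tau$ implies that either $|g(Z_1,\dots,Z_{r-1})|\le\tau^{1/2}$, or $Z_r$ lies within $\tau^{1/(2e)}$ of one of the $e$ roots of $f(Z_1,\dots,Z_{r-1},\cdot)$. Both events have probability at most a constant times a positive power of $\tau$.
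\end{proof}

\begin{prop}\label{Disc}
Let $z\in\T^r$ have multiplicatively independent algebraic coordinates. Let $f_1,\dots,f_J$ be non-zero Laurent polynomials, real on $\T^r$, and let $g_j(k)=f_j(z^k)+O(1/k)$ be real sequences. There is $\eta>0$ such that, for all $\varepsilon\in\{-1,0,1\}^J$,
\[
\#\{k\le X\mid\sgn g_j(k)=\varepsilon_j\text{ for all }j\}=X\,\P\big(\sgn f_j(Z)=\varepsilon_j\text{ for all }j\big)+O(X^{1-\eta}).
\]
\end{prop}

\begin{proof}
By Baker's theorem \cite{BW}, there is $C>0$ such that $|z^h-1|\gg\|h\|^{-C}$ for all non-zero $h\in\Z^r$. Let $\phi:\T^r\to[0,1]$ be Lipschitz with constant $B\ge1$. Its Fej\'er mean of order $H\ge2$ is within $O(B\log H/H)$ of $\phi$, has the same average, and has Fourier coefficients of modulus at most $1$. Summing geometric progressions gives
\[
\frac1X\sum_{k\le X}\phi(z^k)-\E\phi(Z)\ll\frac{B\log H}H+\frac{H^{r+C}}X\ll BX^{-2\eta_1}
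\]
for some $\eta_1\in(0,1/2)$, on taking $H\asymp X^{1/(r+C+1)}$.

Let $\varepsilon\in\{-1,1\}^J$ and $\tau=X^{-\eta_1}$. Take $\phi=\prod_j\vartheta(\varepsilon_jf_j/\tau)$, where $\vartheta(x)=\min(1,\max(0,x-1))$, so that $B\ll1/\tau$. By Lemma \ref{Small}, $\E\phi(Z)$ is within $O(\tau^c)$ of the probability in the statement. If $\phi(z^k)>0$, then $\sgn g_j(k)=\varepsilon_j$ for all $j$, except for $O(1/\tau)$ values of $k$. This proves the required lower bound for each $\varepsilon\in\{-1,1\}^J$. The corresponding probabilities add up to $1$ by Lemma \ref{Small}. The upper bounds follow, for all $\varepsilon\in\{-1,0,1\}^J$.
\end{proof}

We will also use the following consequence of the subspace theorem, due to Evertse and to van der Poorten and Schlickewei. A full proof is in \cite[Appendix]{FH}.

\begin{thm}\label{Growth}
Let $u_k=\sum_{i=1}^m c_i\beta_i^k$, where $m\ge1$, the $c_i$ are non-zero algebraic numbers, and the $\beta_i$ are non-zero algebraic integers. Assume that no $\beta_i/\beta_j$ with $i\ne j$ is a root of unity, and that $\varrho=\max|\beta_i|>1$. Then for every $\epsilon>0$, one has $|u_k|\ge\varrho^{(1-\epsilon)k}$ for all large $k$.
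\end{thm}

\subsection{The infinite-dimensional case}\label{Inf}

Let $\Gamma$ be a countable subgroup of $\R$ with the discrete topology, and let $\Omega$ be its compact dual, with Haar probability measure $\P$. The random variables $Z_\gamma(\omega)=\omega(\gamma)$, $\gamma\in\Gamma$, form an orthonormal basis of $L^2(\Omega)$. Finitely many elements of $\Gamma$ generate a free abelian group, and the variables attached to a basis of that group are independent and uniform on $\T$. A finite linear combination of the $Z_\gamma$ is therefore a Laurent polynomial in such variables. By Lemma \ref{Small}, it is almost surely non-zero unless all its coefficients vanish.

For $y\in\R$, let $e_y\in\Omega$ be the character $\gamma\mapsto e^{i\gamma y}$. The map $y\mapsto e_y$ is continuous, and the Kronecker-Weyl theorem reads
\begin{equation}\label{KW}
\frac1Y\int_0^Y\phi(e_y)\,dy\underset{Y\to+\infty}{\longrightarrow}\E\phi\qquad\text{for all continuous }\phi:\Omega\to\C.
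\end{equation}

We fix vectors $v_\gamma\in\Z^m$, $\gamma\in\Gamma$, such that
\begin{equation}\label{L2}
\sum_{|\gamma|\le T}\|v_\gamma\|^2\ll T\log T\qquad(T\ge2),
\end{equation}
and a linear form $\ell$ on $\C^m$. Put $a_\gamma=\ell(v_\gamma)$ for $\gamma\ne0$, and let $a_0$ be any real number. We assume that $a_{-\gamma}=\overline{a_\gamma}$ and that $\Theta=\{\gamma>0\mid a_\gamma\ne0\}$ is not empty. For $b>0$, the series
\[
S_b=\sum_{\gamma\in\Gamma}\frac{a_\gamma}{b+i\gamma}Z_\gamma
\]
converges in $L^2(\Omega)$ to a real random variable. We give three criteria for the absence of atoms.

\begin{prop}\label{Count}
The set of $b>0$ with $\P(S_b=0)>0$ is countable.
\end{prop}

\begin{proof}
Fix a version of $S_1$. Then a version of $S_b$ is
\[
S_1(\omega)+\sum_\gamma a_\gamma Z_\gamma(\omega)\Big(\frac1{b+i\gamma}-\frac1{1+i\gamma}\Big).
\]
By \eqref{L2}, this series converges absolutely. For every $\omega$, it defines a meromorphic function of $b\in\C$ with a pole at $-i\gamma$ for each $\gamma\in\Theta$. So this function has finitely many zeros in any compact interval $I\subset(0,+\infty)$. Suppose that $\P(S_{b_n}=0)\ge\epsilon>0$ for infinitely many distinct $b_n\in I$. Then, with probability at least $\epsilon$, infinitely many of these events occur together, a contradiction. Countably many pairs $(I,\epsilon)$ cover all cases.
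\end{proof}

The next proof uses the classical lower bound for the Mahler measure by a coefficient at a vertex of the Newton polytope.

\begin{prop}\label{Vertex}
If $\Theta$ satisfies \textup{(V)}, then $S_b$ has no atom, for every $b>0$.
\end{prop}

\begin{proof}
Let $c\in\R$ and $A=\{S_b=c\}$. For $T\ge\gamma_0$, let $P_T=\sum_{|\gamma|\le T}a_\gamma Z_\gamma/(b+i\gamma)-c$. Write $P_T=f(Z)$ with $Z$ uniform on $\T^r$, identifying the group generated by $\Theta\cap(0,T]$ with $\Z^r$.

The point $\gamma_0$ is not in the convex hull of the other exponents of $f$. Otherwise it would be a convex combination of them with rational weights. If $u$ is the weight of $-\gamma_0$, this gives $(1+u)\gamma_0=\sum r_i\gamma_i$ with $\sum|r_i|\le1-u$, contrary to (V). So there is $h\in\Z^r$ whose scalar product with the exponents of $f$ is maximal at $\gamma_0$ only.

For each $z\in\T^r$, the Laurent polynomial $w\mapsto f(z_1w^{h_1},\dots,z_rw^{h_r})$ then has leading coefficient of modulus $c_0=|a_{\gamma_0}/(b+i\gamma_0)|$. Applying Jensen's formula in $w$ and integrating over $z$, we get $\E\log|P_T|\ge\log c_0$. For $\tau>0$, use $\log x\le\log\tau+x/\tau$ on $A$ and $\log x\le x$ elsewhere:
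\[
\log c_0\le\P(A)\log\tau+\tau^{-1}\E(\mathbf 1_A|P_T|)+\E|P_T|.
\]
As $T\to+\infty$, $P_T\to S_b-c$ in $L^1$, so $\log c_0\le\P(A)\log\tau+\E|S_b-c|$. Letting $\tau\to0$ gives $\P(A)=0$.
\end{proof}

The last criterion is inspired by Zygmund's theorem that a lacunary series cannot vanish on a set of positive measure \cite[Chapter V]{Zyg}. Here, however, only part of the spectrum is under control, and it may be related to the rest in any way. We compensate for this with the integrality of the $v_\gamma$.

\begin{prop}\label{Sidon}
If $\Theta$ satisfies \textup{(S)}, then $S_b$ has no atom, for every $b>0$.
\end{prop}

\begin{proof}
Let $T$ run through the sequence in (S), and put $N=T\log T$. By \eqref{L2}, we have $\#\Sigma_T\asymp N$. Again by \eqref{L2}, after discarding at most half of $\Sigma_T$, we may assume that $\Sigma_T\subset[\kappa T,T]$ for a fixed $\kappa>0$.

For $\lambda\ne0$, let $n_T(\lambda)$ be the number of $\gamma\in\Sigma_T$ with $\gamma+\lambda\in\Sigma_T$. Two distinct such elements $\gamma,\gamma'$ give the non-trivial solution $(\gamma+\lambda)+\gamma'=\gamma+(\gamma'+\lambda)$. Hence
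\begin{equation}\label{pop}
n_T(\lambda)=o(N)\qquad\text{for each fixed }\lambda\ne0.
\end{equation}

\emph{Step 1: a finite pattern occurs around a positive proportion of $\Sigma_T$.} Let $B\subset\Gamma$ be finite. We claim that
\begin{equation}\label{mass}
\limsup_T\frac1{\#\Sigma_T}\sum_{\gamma\in\Sigma_T}\sum_{\lambda\in B}\|v_{\gamma+\lambda}\|\le C_1,
\end{equation}
with $C_1$ independent of $B$. By \eqref{pop}, only $o(N)$ elements $\gamma\in\Sigma_T$ are such that $\gamma+B$ meets $\gamma'+B$ for another $\gamma'\in\Sigma_T$. By the Cauchy-Schwarz inequality and \eqref{L2}, they contribute $o(N)$ to the double sum. For the remaining $\gamma$, the sets $\gamma+B$ are disjoint, and lie in $[0,2T]$ for large $T$. They contribute at most $\sum_{|\gamma|\le2T}\|v_\gamma\|^2\ll N$. This proves \eqref{mass}.

Choose $\gamma$ uniformly in $\Sigma_T$, and consider the random element $p_T=(v_{\gamma+\lambda})_{\lambda\in\Gamma}$ of the product space $(\Z^m)^\Gamma$. By \eqref{mass}, the laws of the $p_T$ are tight. Passing to a subsequence, $p_T$ converges in law to some $p$. By Fatou's lemma and \eqref{mass}, the expectation of $\sum_{\lambda\in\Gamma}\|p(\lambda)\|$ is at most $C_1$. Since $p$ takes values in $\Z^m$, it almost surely has finite support. There are only countably many finitely supported patterns, so one of them, say $p^*$, has probability $\varpi>0$.

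For each finite $B$, the probability that $p_T$ agrees with $p^*$ on $B$ tends to a limit which is at least $\varpi$. So there are finite sets $B_T$, increasing slowly to $\Gamma$, such that
\[
\Sigma'_T=\{\gamma\in\Sigma_T\mid v_{\gamma+\lambda}=p^*(\lambda)\text{ for all }\lambda\in B_T\}
\]
has at least $\frac\varpi2\#\Sigma_T$ elements for large $T$. As $\Sigma_T'\subset\Theta$, we have $\ell(p^*(0))\ne0$. Therefore the finite sum
\[
W=\sum_{\lambda\in\Gamma}\ell(p^*(\lambda))Z_\lambda
\]
is almost surely non-zero.

\emph{Step 2: $W$ is a weak limit of multiples of increments of $S_b$.} Put
\[
\phi_T(\gamma)=\frac{T(e^{i\gamma/T}-1)}{b+i\gamma}.
\]
Then $|\phi_T(\gamma)|\le\min(1,2T/|\gamma|)$. For $\gamma\in[\kappa T,T]$ and large $T$, we have $|\phi_T(\gamma)|\ge1/2$, and $\phi_T(\gamma+\lambda)/\phi_T(\gamma)\to1$ uniformly for each fixed $\lambda$. Define
\[
U_T(\omega)=T\big(S_b(e_{1/T}\,\omega)-S_b(\omega)\big)=\sum_\gamma a_\gamma\phi_T(\gamma)Z_\gamma(\omega),\qquad
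V_T=\frac1{\#\Sigma'_T}\sum_{\gamma\in\Sigma'_T}\frac{Z_{-\gamma}}{\phi_T(\gamma)}.
\]
A dyadic decomposition and \eqref{L2} give $\|U_T\|_2\ll N^{1/2}$. By (S), the equation $\gamma_1+\gamma_2=\gamma_3+\gamma_4$ has $O(N^2)$ solutions in $\Sigma'_T$, including the trivial ones, so $\|V_T\|_4\ll N^{-1/2}$. By H\"older's inequality, $W_T=U_TV_T$ is bounded in $L^{4/3}(\Omega)$. For fixed $\lambda\in\Gamma$,
\[
\E(W_T\overline{Z_\lambda})=\frac1{\#\Sigma'_T}\sum_{\gamma\in\Sigma'_T}a_{\gamma+\lambda}\frac{\phi_T(\gamma+\lambda)}{\phi_T(\gamma)}\longrightarrow\ell(p^*(\lambda)).
\]
The $Z_\lambda$ span a dense subspace of $L^4(\Omega)$, so $W_T\to W$ weakly in $L^{4/3}(\Omega)$.

\emph{Step 3: conclusion.} Let $A=\{S_b=c\}$. Then $U_T$, and so $W_T$, vanishes on $A\cap e_{1/T}^{-1}A$. Translation is continuous in $L^1(\Omega)$, hence
\[
\E(\mathbf 1_A|W_T|)\le\P(A\setminus e_{1/T}^{-1}A)^{1/4}\,\|W_T\|_{4/3}\longrightarrow0.
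\]
Testing the weak convergence against the bounded function $\mathbf 1_A\overline W$ gives $\E(\mathbf 1_A|W|^2)=0$. Since $W\ne0$ almost surely, $\P(A)=0$.
\end{proof}

\begin{rmq}
The proof only needs $O(N^2)$ solutions of the four-term equation in $\Sigma_T$, together with \eqref{pop}.
\end{rmq}

\section{Applications}\label{App}

\subsection{Prime divisor races over global function fields}\label{SFF}

Let $\F_q$ be the constant field of $K$. For an irreducible character $\chi$ of $G$, let $\mathcal L(u,\chi)$ be its Artin $L$-function in the variable $u=q^{-s}$, with the ramified Euler factors removed. By Weil's theorem and Brauer induction (see \cite[Chapter 9]{Ros}), there is a finite set $\mathcal A$ of algebraic integers, each of modulus $1$, $\sqrt q$ or $q$, such that
\[
\mathcal L(u,\chi)=\prod_{\gamma\in\mathcal A}(1-\gamma u)^{-m(\gamma,\chi)},\qquad m(\gamma,\chi)\in\Z.
\]
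Put $m(\gamma,\chi)=0$ for $\gamma\notin\mathcal A$. Logarithmic differentiation gives, for any class function $t$,
\begin{equation}\label{psi}
\psi(n;t):=\sum_{\substack{P\text{ unramified}\\ \deg P\mid n}}\deg P\cdot t\big(\Frob_P^{n/\deg P}\big)=\sum_{\gamma\in\mathcal A}\sum_\chi\langle t,\chi\rangle m(\gamma,\chi)\gamma^n.
\end{equation}
Inserting the definition of $\psi$ and summing over $d$ first, we find
\begin{equation}\label{mob}
n\pi(n;t)=\sum_{d\mid n}\mu(d)\psi(n/d;t^{(d)}).
\end{equation}

For one linear recurrence sequence, the density of the positivity set exists by Bell and Gerhold \cite{BG}, and the use of Theorem \ref{Growth} to determine signs is standard (see \cite{OW}). The difficulty with \eqref{mob} is that infinitely many $d$ occur, and any of them might decide the sign when the earlier terms vanish. We show that finitely many suffice, because the other terms are governed by Galois conjugates of their coefficients. Galois conjugation was used in \cite{BJLLS} to produce examples of ties.

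Let $\mathcal G_0\subset\C^\times$ be the group generated by $\mathcal A$ and $\sqrt q$. Let $M$ be a multiple of $\#G$ and of the number of roots of unity in $\mathcal G_0$, and put $Q=M^2$. The group $\mathcal G=\{\beta\in\C^\times\mid\beta^M\in\mathcal G_0\}$ is stable under $\beta\mapsto|\beta|$. Its roots of unity have order dividing $Q$, so the group $\{\beta^Q\mid\beta\in\mathcal G\}$ is torsion-free.

Let $\mathcal B_0\subset\mathcal G$ be the finite set of $\beta$ such that $\beta^e\in\mathcal A$ for some $e\mid M$. Its elements are algebraic integers of modulus at least $1$. Choose a set $\mathcal B\subset\mathcal B_0$ containing one element for each value of $\beta^Q$. The numbers $(\beta/|\beta|)^Q$, $\beta\in\mathcal B_0$, generate a free abelian group. Fix a basis $z=(z_1,\dots,z_r)$ of it, and write
\[
(\beta/|\beta|)^Q=z^{h(\beta)},\qquad h(\beta)\in\Z^r.
\]
The $z_i$ are algebraic, multiplicatively independent and of modulus $1$.

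For a class function $t:G\to\Q$ and $\beta\in\C^\times$, define
\[
b(\beta;t)=\sum_{e\mid M}\frac{\mu(e)}e\sum_\chi\langle t^{(e)},\chi\rangle m(\beta^e,\chi),\qquad
B(\beta,a;t)=\sum_{\zeta^Q=1}b(\beta\zeta;t)\zeta^a.
\]
These numbers lie in $\Q(e^{2i\pi/Q})$, and $b(\beta;t)=0$ for $\beta\notin\mathcal B_0$. For $d$ prime to $Q$, let $\bar d$ be its inverse modulo $Q$, and let $\sigma_d$ be the automorphism of this field that sends each $Q$-th root of unity $\zeta$ to $\zeta^{\bar d}$.

\begin{prop}\label{Exact}
Let $t:G\to\Q$ be a class function. For $n\equiv a \bmod Q$, one has
\[
n\pi(n;t)=\sum_{\substack{d\mid n\\(d,Q)=1}}\mu(d)\sum_{\beta\in\mathcal B_0}\sigma_d\big(b(\beta;t)\big)\beta^{n/d}
=\sum_{\beta\in\mathcal B}\ \sum_{\substack{d\mid n\\(d,Q)=1}}\mu(d)\,\sigma_d\big(B(\beta,a;t)\big)\beta^{n/d}.
\]
\end{prop}

\begin{proof}
The sum $\frac1e\sum_{\beta^e=\gamma}\beta^n$ equals $\gamma^{n/e}$ if $e\mid n$, and $0$ otherwise. So \eqref{psi} gives
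\[
\sum_{e\mid(n,M)}\mu(e)\psi(n/e;t^{(e)})=\sum_{\beta\in\mathcal B_0}b(\beta;t)\beta^n.
\]
Every squarefree integer is uniquely of the form $ed$ with $e\mid M$ and $(d,Q)=1$. Hence \eqref{mob} becomes
\[
n\pi(n;t)=\sum_{\substack{d\mid n\\(d,Q)=1}}\mu(d)\sum_{\beta\in\mathcal B_0}b(\beta;t^{(d)})\beta^{n/d}.
\]
For a rational-valued class function $s$, the substitution $g\mapsto g^d$ gives
\[
\sigma_d\langle s,\chi\rangle=\frac1{\#G}\sum_gs(g)\overline{\chi(g^{\bar d})}=\langle s^{(d)},\chi\rangle.
\]
Thus $b(\beta;t^{(d)})=\sigma_d(b(\beta;t))$, which is the first formula. For the second, group the terms $\beta\zeta$ with $\beta\in\mathcal B$ and $\zeta^Q=1$, and note that $\zeta^{n/d}=\zeta^{a\bar d}=\sigma_d(\zeta^a)$.
\end{proof}

In particular, a root $\beta\in\mathcal B$ that is absent from the term $d=1$ is absent from every term.

\begin{proof}[Proof of Theorem \ref{FF}]
Fix $t=t_j$ and $a$, and write $n=a+Qk$. Let $\varrho$ be the largest modulus of a $\beta\in\mathcal B$ with $B(\beta,a;t)\ne0$, or $1$ if there is none.

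If $\varrho=1$, Proposition \ref{Exact} bounds $n|\pi(n;t)|$ by a constant times the number of divisors of $n$. So $\pi(n;t)\to0$ along the progression. These rational numbers have a common denominator, hence vanish for large $k$. We put $f_{j,a}=0$.

If $\varrho>1$, Proposition \ref{Exact} gives, for some $\varrho_1<\varrho$,
\begin{equation}\label{dom}
n\pi(n;t)=\varrho^nf_{j,a}(z^k)+O(\varrho_1^n),\qquad f_{j,a}(w)=\sum_{\substack{\beta\in\mathcal B\\|\beta|=\varrho}}B(\beta,a;t)(\beta/\varrho)^aw^{h(\beta)}.
\end{equation}
The exponents $h(\beta)$ in this sum are distinct, so $f_{j,a}\ne0$. The imaginary part of $f_{j,a}(z^k)$ tends to $0$, and every tail of $(z^k)$ is dense in $\T^r$. So $f_{j,a}$ is real on $\T^r$.

Next, $\varrho^nf_{j,a}(z^k)$ is a power sum in $k$ whose roots are distinct numbers $\beta^Q$ of modulus $\varrho^Q$. No quotient of two of them is a root of unity, since they lie in a torsion-free group. By Theorem \ref{Growth}, for every $\epsilon>0$ we have $|f_{j,a}(z^k)|\ge e^{-\epsilon k}$ for large $k$. The first term of \eqref{dom} therefore dominates. This proves \eqref{sign}, and shows that $f_{j,a}(z^k)\neq0$ for large $k$ whenever $f_{j,a}\ne0$. Part iii) follows.

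Part i) follows from Proposition \ref{Disc}, applied on each residue class to those $f_{j,a}$ that are non-zero.

For ii), suppose that $\mathcal P_\varepsilon$ is infinite, and choose $a+Qk\in\mathcal P_\varepsilon$ with $k$ large. Then $f_{j,a}=0$ identically for each $j$ with $\varepsilon_j=0$. The set of $w\in\T^r$ with $\sgn f_{j,a}(w)=\varepsilon_j$ for all $j$ is thus open, and it contains $z^k$. It has positive measure, so $\delta_\varepsilon>0$. The converse is clear.
\end{proof}

\begin{rmq}\leavevmode
\begin{itemize}
\item[i)] The threshold in \eqref{sign} is ineffective, because Theorem \ref{Growth} is. Part i) does not need that theorem: it follows directly from \eqref{dom} and Proposition \ref{Disc}.
\item[ii)] Here is a simple example. Consider the monic irreducible polynomials of $\F_7[T]$ congruent to $2$ and to $1$ modulo $T$, and let $t=\mathbf 1_{\{2\}}-\mathbf 1_{\{1\}}$ on $\F_7^\times$. Both classes are squares, and the non-trivial $L$-functions equal $1$. The two main terms coincide, so the bounds of \cite{Bai} are $0$ and $1$. Formula \eqref{mob} reads
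\[
n\pi(n;t)=-\frac16\sum_{d\mid n,\ 3\mid d}\mu(d)\gcd(d,6)\,(7^{n/d}-1).
\]
The class $2$ leads with density $1/3$, and the race is tied with density $2/3$.
\end{itemize}
\end{rmq}

\subsection{Counting up to a given degree}

Summation over the degree introduces a new difficulty: the leading term of $\Pi(n;t)$ may vanish on a residue class, and the sign is then decided by an expansion in powers of $1/n$.

\begin{proof}[Proof of Theorem \ref{Cum}]
Fix $t=t_j$. Let $\varrho$ be the largest modulus of a $\beta$ with $b(\beta;t)\ne0$, or $1$ if there is none. If $\varrho=1$, then as above $\pi(n;t)=0$ for large $n$, and $\Pi(n;t)$ is eventually constant.

Assume $\varrho>1$. In the sums below, $\beta$ runs over the elements of $\mathcal B_0$ of modulus $\varrho$. By the first formula of Proposition \ref{Exact}, for some $\varrho_1\in(1,\varrho)$,
\[
\Pi(n;t)=\sum_\beta b(\beta;t)\beta^n\sum_{i=0}^{n-1}\frac{\beta^{-i}}{n-i}+O(\varrho_1^n).
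\]
For $0\le i<n$ and fixed $I\ge1$, we have
\[
\frac1{n-i}=\sum_{l<I}\frac{i^l}{n^{l+1}}+\frac{i^I}{n^I(n-i)},\qquad\frac1{n-i}\le\frac{1+i}n.
\]
Since $\varrho>1$, it follows that
\[
\varrho^{-n}\Pi(n;t)=\sum_{l<I}\frac{F_l(n)}{n^{l+1}}+O(n^{-I-1}),\qquad F_l(n)=\sum_\beta b(\beta;t)(\beta/\varrho)^n\sum_{i\ge0}i^l\beta^{-i}.
\]
Fix $a$. Then $F_l(a+Qk)=g_l(z^k)$ for a Laurent polynomial $g_l$. For $|w|<\log\varrho$,
\[
\sum_{l\ge0}F_l(a)\frac{w^l}{l!}=\sum_\beta\frac{b(\beta;t)(\beta/\varrho)^a}{1-e^w/\beta}.
\]
The right-hand side is a rational function of $e^w$ with a pole at every $\beta$ in the sum for which $b(\beta;t)\ne0$. It is not identically zero, so some $g_l$ is non-zero. For the least such $l$, and $n=a+Qk$,
\[
n^{l+1}\varrho^{-n}\Pi(n;t)=g_l(z^k)+O(1/k).
\]
As before, $g_l$ is real on $\T^r$.

Thus each $\Pi(\cdot\,;t_j)$ is either eventually constant, or has on every residue class modulo $Q$ the sign of a sequence to which Proposition \ref{Disc} applies. That proposition gives both assertions.
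\end{proof}

\subsection{Prime ideal races over number fields}\label{SNF}

Assume the Riemann Hypothesis for $\zeta_L$. Let $m_\gamma=\ord_{s=1/2+i\gamma}\zeta_L(s)$, and let $\Gamma$ be the group generated by the $\gamma$ with $m_\gamma>0$. Let $t$ be a real class function of mean zero.

By Artin's induction theorem, $t=\sum_{i=1}^mc_i\Ind_{H_i}^G\xi_i$, where $c_i\in\C$ and $\xi_i$ is a character of degree one of a cyclic subgroup $H_i$. Each $L(s,\xi_i)$ is a Hecke $L$-function, and $\zeta_L$ is the product of the $L(s,\xi)$ over the characters $\xi$ of $H_i$. So $L(s,\xi_i)$ satisfies the Riemann Hypothesis, and the vectors
\[
v_\gamma=\big(\ord_{s=1/2+i\gamma}L(s,\xi_i)\big)_{1\le i\le m}
\]
satisfy $\|v_\gamma\|\le m_\gamma$. Lemma \ref{Mult} in the appendix gives \eqref{L2}. By invariance of $L$-functions under induction, $a_\gamma(t)=\sum_ic_iv_{\gamma,i}$. Also $a_{-\gamma}(t)=\overline{a_\gamma(t)}$, because $t$ is real. We are therefore in the setting of Section \ref{Inf}, with
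\[
a_\gamma=a_\gamma(t)\quad(\gamma\ne0),\qquad a_0=a_0(t)+\tfrac12\langle t^{(2)},1\rangle.
\]
We write $S_b(t)$ for the corresponding random variables.

\begin{lem}\label{Weighted}
Let $\alpha<1/2$ and $b=1/2-\alpha$. The function $E_\alpha(y;t)=ye^{-by}\pi_\alpha(e^y;t)$ is the limit for $\|\cdot\|_{B^1}$, as $T\to+\infty$, of $-\sum_{|\gamma|\le T}a_\gamma e^{i\gamma y}/(b+i\gamma)$.
\end{lem}

\begin{proof}
We use the following standard form of the explicit formula (see \cite[Section 2]{RS}, \cite[Chapter 5]{Ng} and \cite[Section 4]{Dev1}). Let $\xi$ be a Hecke character of finite order whose $L$-function satisfies the Riemann Hypothesis. Let $\psi(x,\xi)$ be its Chebyshev function, and let $\delta_\xi$ be $1$ if $\xi$ is trivial and $0$ otherwise. Then $e^{-y/2}(\psi(e^y,\xi)-\delta_\xi e^y)$ is the $B^1$ limit of $-\sum_{|\gamma|\le T}e^{i\gamma y}/(\frac12+i\gamma)$, where the ordinates of $L(s,\xi)$ are counted with multiplicity.

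We have $\sum_ic_i\delta_{\xi_i}=\langle t,1\rangle=0$. Estimating the squares of primes by the Chebotarev density theorem gives
\[
\theta(x):=\sum_{\substack{\mathfrak p\text{ unramified}\\N\mathfrak p\le x}}t(\Frob_{\mathfrak p})\log N\mathfrak p=\sum_ic_i\psi(x,\xi_i)-\langle t^{(2)},1\rangle\sqrt x+o(\sqrt x).
\]
Hence $E(y)=e^{-y/2}\theta(e^y)$ is the $B^1$ limit of $-\sum_{|\gamma|\le T}a_\gamma e^{i\gamma y}/(\frac12+i\gamma)$. In particular $\int_0^Y|E|\ll Y$.

Since $E$ vanishes on $[0,\log2)$, partial summation gives
\begin{align*}
E_\alpha(y;t)&=E(y)+\int_{\log2}^ye^{-b(y-u)}E(u)\Big(\frac{\alpha y}u+\frac y{u^2}\Big)du\\
&=E(y)+\alpha\int_0^ye^{-b(y-u)}E(u)\,du+R(y),
\end{align*}
where $|R(y)|\ll\int_{\log2}^y(1+y-u)e^{-b(y-u)}|E(u)|\,du/u$. Thus $\int_0^Y|R|\ll\log Y$, and $\|R\|_{B^1}=0$. The operator $F\mapsto\int_0^ye^{-b(y-u)}F(u)\,du$ is bounded for $\|\cdot\|_{B^1}$, and sends $e^{i\gamma y}$ to $e^{i\gamma y}/(b+i\gamma)+o(1)$. The lemma follows, since $1+\alpha/(b+i\gamma)=(\frac12+i\gamma)/(b+i\gamma)$.
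\end{proof}

\begin{proof}[Proof of Theorem \ref{NF}]
Let $b=1/2-\alpha$, and let $g$ be a bounded Lipschitz function on $\R^J$. Apply \eqref{KW} to $g$ composed with the truncated sums of Lemma \ref{Weighted}, and then let $T\to+\infty$. The truncations converge both for $\|\cdot\|_{B^1}$ and in $L^2(\Omega)$, so
\[
\frac1Y\int_0^Yg\big(E_\alpha(y;t_1),\dots,E_\alpha(y;t_J)\big)\,dy\underset{Y\to+\infty}{\longrightarrow}\E\,g\big(-S_b(t_1),\dots,-S_b(t_J)\big).
\]
Suppose that $\P(S_b(t_j)=0)=0$ for every $j$. The boundary of the set $\{x\in\R^J\mid\sgn x_j=\varepsilon_j\text{ for all }j\}$ lies in the union of the coordinate hyperplanes, which is then a null set for the limiting law. By the portmanteau theorem, the logarithmic density in the statement exists and equals
\[
\P\big(\sgn S_b(t_j)=-\varepsilon_j\text{ for all }j\big).
\]
This vanishes if some $\varepsilon_j$ is $0$, so $\alpha$ is regular. Part i) now follows from Proposition \ref{Count}, and part ii) from Propositions \ref{Vertex} and \ref{Sidon}.
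\end{proof}

\begin{rmq}
Suppose that $K=\Q$ and $\Theta(t)=\emptyset$. In the exact explicit formula for $\sum_ic_i\psi(x,\xi_i)$, all the terms with $\gamma\ne0$ cancel, so this function has no jumps for $x>1$. Its jump at an unramified prime $p$ is $t(\Frob_p)\log p$, and the Chebotarev density theorem gives $t=0$. Theorem \ref{NF} i) therefore applies to every race \eqref{race} over $\Q$, and in particular to primes in arithmetic progressions, under the Riemann Hypothesis for $\zeta_L$ alone.
\end{rmq}

\section*{Appendix: multiplicities of zeros}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

For the Riemann zeta function, the following bound is contained in Montgomery's work \cite{Mon}. We include a proof of the general case along the same lines.

\begin{lem}\label{Mult}
If $\zeta_L$ satisfies the Riemann Hypothesis, then $\sum_{|\gamma|\le T}m_\gamma^2\ll T\log T$ for $T\ge2$.
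\end{lem}

\begin{proof}
Choose a smooth, real, even function $g$ supported in $[-1,1]$ such that $\Phi(x)=\int g(u)e^{ixu}\,du$ is non-negative on $\R$ and at least $1$ on $[-1,1]$. A suitable convolution square will do. Write $-\zeta_L'/\zeta_L(s)=\sum\Lambda_L(n)n^{-s}$, so that $0\le\Lambda_L(n)\le[L:\Q]\Lambda(n)$.

Let $T$ be large, $\Delta=\log T$ and $T/2\le\tau\le3T$. Weil's explicit formula \cite[Theorem 5.12]{IK} gives
\[
D(\tau):=\sum_\gamma m_\gamma\Phi(\Delta(\gamma-\tau))=O(1)-\frac2\Delta\,\mathrm{Re}\sum_{n\le T}\frac{\Lambda_L(n)}{n^{1/2+i\tau}}\,g\Big(\frac{\log n}\Delta\Big).
\]
Indeed, the discriminant and the gamma factors contribute $O(\log T/\Delta)$, and the poles contribute $O(T^{1/2}\tau^{-2})$. The mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK} yields
\[
\int_{T/2}^{3T}D(\tau)^2\,d\tau\ll T+\frac T{\Delta^2}\sum_{n\le T}\frac{\Lambda(n)^2}n\ll T.
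\]
Since $\Phi\ge0$, the left-hand side is at least $\frac2\Delta\sum_{T\le\gamma\le2T}m_\gamma^2$. We conclude by summing over dyadic intervals and using $m_{-\gamma}=m_\gamma$.
\end{proof}

\end{document}
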